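\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Optimal Path Integral for the Nonextensive Canonical Density Matrix with Cut-off}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Wiener path integral is constructed for the Tsallis density matrix in the cut-off regime $q<1$, where the existing formulations do not provide a measure on paths. It is an explicit alternating sum of usual path integrals at real temperatures in geometric progression. As its total variation $M$ grows, it converges in operator norm, uniformly over all nonnegative locally integrable potentials and all dimensions. We prove that, up to an absolute constant, no Feynman--Kac integral of total variation $M$ is more accurate. For every $q<1$ and $M\ge1$, the least error has the order $M|\Gamma(1+i\sigma)|/(\gamma+1)$, where $\gamma=1/(1-q)$ and $|\Gamma(\gamma+1+i\sigma)|=\Gamma(\gamma+1)/M$. At fixed $q$ it is asymptotic to $B_\gamma(\pi/(2\ln M))^\gamma$, with $B_\gamma$ a Bernstein constant. As $q\to1$ it has the order $1-q$ for positive measures, but is exponentially small in $(1-q)^{-1/2}$ for any fixed $M>1$. The construction is extended to partition functions, scalar fields and normalized constraints.
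\end{abstract}
\maketitle

\section{INTRODUCTION}

The imaginary-time path integral expresses a quantum density matrix as an integral with respect to Wiener measure \cite{simon}. Rigorous estimates and Monte Carlo methods both rest on this fact. One would like to have the same tool in Tsallis statistics \cite{tsallis}. The regime $q<1$ is of special interest, since it describes a system coupled to a finite heat bath \cite{bath}. In this regime the statistical weight vanishes above a cut-off energy.

Lenzi, Malacarne and Mendes \cite{LMM} extended Feynman's formula to Tsallis statistics by means of an effective Hamiltonian and by means of integral representations. For $q>1$, Hilhorst's identity \cite{hilhorst} makes the density matrix a positive average of usual ones. This is the mechanism of superstatistics \cite{super}, and its path integrals were studied further by Jizba, Korbel and Zatloukal \cite{JKZ}. For $q<1$ no positive average exists \cite{FD}, and neither method of Ref.~\cite{LMM} gives a measure on paths. The effective Hamiltonian has a pole at the cut-off. Prato's contour \cite{prato}, used in Refs.~\cite{LMM,AF}, passes through negative temperatures, where the Boltzmann operator is unbounded. If the contour is opened into a vertical line, the temperatures are complex, and the time-sliced weights have unbounded total variation by Cameron's theorem \cite{cameron}.

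It remains possible to use real temperatures with weights of both signs. This is a problem of Laplace inversion, from which we borrow the Mellin diagonalization \cite{MP} and the use of geometric nodes \cite{OSPP}. Least-squares regularizations of that problem are employed in lattice field theory \cite{HLT,BGS}, and errors of logarithmic order are familiar from the Tauberian theorems of Freud, Korevaar and Ganelius \cite{korevaar,FL}. To our knowledge, these works do not determine the least amount of cancellation needed to reach a given accuracy, or its dependence on $q$. Here we determine it for all $q<1$ and all accuracies, and we give a path integral that attains it.

Section II deals with unnormalized constraints. We state the result, construct the path integral, prove its optimality, and apply it to the free particle and to scalar fields. Normalized constraints are treated in Section III, and Section IV contains the conclusions. Two longer calculations are placed in the appendices.

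\section{PATH INTEGRAL WITH UNNORMALIZED CONSTRAINTS}

We begin by saying what is meant by a path integral and by its cost. We then reduce the problem to one about functions of a single variable, which is solved in the next two subsections.

\subsection{DENSITY MATRIX AND PATH MEASURES}

Set $\hbar$ and the masses equal to one. Let $\hat H=-\frac12\nabla^2+V(x)$ on $L^2(\mathbb R^d)$ be defined as a form sum, where $V\ge0$ is a locally integrable Borel function. For $q<1$ and $\beta>0$, the unnormalized density matrix is
\begin{equation}
\hat\rho_q=[1-(1-q)\beta\hat H]_+^{1/(1-q)}=f(\hat H/E_c),\qquad f(\lambda)=(1-\lambda)_+^\gamma .
\end{equation}
Here $x_+=\max(x,0)$, $\gamma=1/(1-q)$, and $E_c=\gamma/\beta$ is the cut-off. We also write $a=\gamma+1$.

By a path $\omega$ we mean a duration $T\ge0$ and a function $x:[0,T]\to\mathbb R^d$ that is right-continuous with left limits. A \emph{Feynman--Kac integral} is a measurable family $\Pi=(\Pi_x)_{x\in\mathbb R^d}$ of complex measures on paths. It may depend on $q$ and $\beta$, but not on $V$. To each potential it assigns the map
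\begin{equation}\label{FK}
(\hat G_V\varphi)(x)=\int\Pi_x(d\omega)\,\exp\Big[-\int_0^TV(x(\tau))\,d\tau\Big]\,\varphi(x(T)).
\end{equation}
If $\Pi_x$ is the Wiener measure $W_x^T$ of paths of duration $T$ starting at $x$, then $\hat G_V=e^{-T\hat H}$ \cite{simon}. The definition also covers mixtures of temperatures, jump processes and time-sliced formulas.

The \emph{cost} of $\Pi$ is the supremum over $x$ of the total variation $\|\Pi_x\|$. For a real measure of total mass one, the total variation is the reciprocal of the average sign, and so it measures the sign problem. The \emph{error} of $\Pi$ is $\sup_V\|\hat\rho_q-\hat G_V\|$. This operator norm is computed from matrix elements between bounded Borel functions of compact support. We denote by $\varepsilon_q(M)$ the infimum of the error over all $\Pi$ of cost at most $M$. For $q\geq1$ the analogous quantity is zero already at $M=1$.

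The answer for $q<1$ involves the function
\begin{equation}\label{m}
m(s)=\frac{\Gamma(a)}{\Gamma(a+is)}=\lim_{n\to\infty}n^{-is}\prod_{k=1}^n\Big(1+\frac{is}{\gamma+k}\Big).
\end{equation}
Its modulus increases from $1$ to $\infty$ on $s\ge0$. Hence each $M\ge1$ determines a unique $\sigma\ge0$ through
\begin{equation}\label{sigma}
|m(\sigma)|=M .
\end{equation}
For $M>1$, put $\vartheta=\operatorname{Im}\ln\Gamma(a+i\sigma)$, with the branch that is continuous from $\sigma=0$. For $j\in\mathbb Z$ define
\begin{equation}\label{nodes}
t_j=e^{(\vartheta+\pi j)/\sigma},\qquad c_j=\frac1{2\sigma}\int_{-\sigma}^{\sigma}m(s)\,t_j^{\,is}\,ds,\qquad \beta_j=(1-q)\beta\,t_j .
\end{equation}
For $M=1$, keep the single term $c_0=1$, $t_0=e^{\psi(a)}$, where $\psi=\Gamma'/\Gamma$. Our path integral is Eq.~(\ref{FK}) with $\Pi_x=\sum_jc_jW_x^{\beta_j}$, that is,
\begin{equation}\label{PI}
(\hat G^{(M)}\varphi)(x)=\sum_jc_j\int W_x^{\beta_j}(d\omega)\,\exp\Big[-\int_0^{\beta_j}V(x(\tau))\,d\tau\Big]\,\varphi(x(\beta_j)).
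\end{equation}
Finally, let
\begin{equation}\label{Delta}
\Delta_q(M)=\frac{M|\Gamma(1+i\sigma)|}{\gamma+1}=\frac{1-q}{2-q}\,M\sqrt{\frac{\pi\sigma}{\sinh\pi\sigma}} .
\end{equation}

The main result consists of three statements. Throughout, $c$ and $C$ are positive absolute constants, which may change from line to line. In particular, they do not depend on $q$, $M$, $\beta$, $V$ or $d$.

\medskip\noindent
\textbf{(i) Representation.} \emph{For all $q<1$ and $M\ge1$, the weights satisfy}
\begin{equation}\label{signs}
(-1)^jc_j\ge0,\qquad\sum_jc_j=1,\qquad\sum_j|c_j|=M,
\end{equation}
\emph{and, for every potential,}
\begin{equation}\label{upper}
\|\hat\rho_q-\hat G^{(M)}\|\le C\,\Delta_q(M).
\end{equation}
\emph{For $0\le q<1$ the right-hand side can be taken to be $12(1-q)M|\Gamma(1+i\sigma)|$. In particular, $\hat G^{(M)}\to\hat\rho_q$ in operator norm as $M\to\infty$.}

\medskip\noindent
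\textbf{(ii) Optimality.} \emph{For all $q<1$ and $M\ge1$,}
\begin{equation}\label{law}
c\,\Delta_q(M)\le\varepsilon_q(M)\le C\,\Delta_q(M).
\end{equation}

\noindent
\textbf{(iii) Sharp constant.} \emph{For each $q<1$,}
\begin{equation}\label{sharp}
\lim_{M\to\infty}\Big(\frac{2\ln M}{\pi}\Big)^{\gamma}\varepsilon_q(M)=B_\gamma:=\inf_F\,\sup_{x\in\mathbb R}|x_+^\gamma-F(x)|\in(0,\infty),
\end{equation}
\emph{where $F$ ranges over the entire functions of exponential type at most one.}
\medskip

The first step of the proof is to show that mixtures of Wiener measures are as good as any path measure. For a complex measure $\mu$ on $[0,\infty)$, write $g_\mu(\lambda)=\int e^{-t\lambda}\mu(dt)$. We claim that
\begin{equation}\label{red}
\varepsilon_q(M)=\inf_{\|\mu\|\le M}\ \sup_{\lambda\ge0}|f(\lambda)-g_\mu(\lambda)| .
\end{equation}
The choice $\Pi_x=\int\mu(dt)\,W_x^{t/E_c}$ gives $\hat G_V=g_\mu(\hat H/E_c)$, so the inequality $\le$ follows from the spectral theorem.

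Conversely, let $\Pi$ have cost at most $M$. Take the constant potential $V=\lambda E_c$, and let $\varphi_L$ be $L^{-d/2}$ times the indicator of $[0,L]^d$. Then $\langle\varphi_L,\hat G_V\varphi_L\rangle=g_{\mu_L}(\lambda)$, where $\mu_L$ is the image of the measure $\varphi_L(x)\varphi_L(x(T))\,\Pi_x(d\omega)\,dx$ under $t=E_cT$. This measure does not depend on $\lambda$, and $\|\mu_L\|\le M$. As $L\to\infty$, the momentum distribution of $\varphi_L$ concentrates at zero. Since $f$ is bounded and uniformly continuous on $[0,\infty)$, we have $\langle\varphi_L,\hat\rho_q\varphi_L\rangle\to f(\lambda)$ uniformly in $\lambda$. This proves Eq.~(\ref{red}).

The same value is obtained if only smooth potentials of compact support are allowed. Indeed, let such potentials increase to $\lambda E_c$. The matrix elements of $\hat G_V$ converge by dominated convergence, and those of $\hat\rho_q$ by strong resolvent convergence.

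The second step is to pass to the variable $u=\ln\lambda$. Put
\begin{equation}
R(u)=f(e^u)-g_\mu(e^u),\qquad \tilde\mu(s)=\int_{t>0}t^{-is}\mu(dt),
\end{equation}
and use the Fourier convention $\hat R(s)=\int R(u)e^{isu}du$. The derivative $R'$ is integrable. By Euler's beta and gamma integrals, its transform is $-\Gamma(1+is)[m(s)-\tilde\mu(s)]$. Therefore, as distributions on $s\ne0$,
\begin{equation}\label{mellin}
\hat R(s)=\Gamma(is)\,[m(s)-\tilde\mu(s)] .
\end{equation}
If $\mu(\{0\})=0$ and the right-hand side is integrable on $\mathbb R$, then $R$ equals its inverse Fourier integral. This is because the two functions have the same derivative and both vanish at $+\infty$. Since $|\tilde\mu|\le M$, the transform $\tilde\mu$ can agree with $m$ only on $[-\sigma,\sigma]$. We shall see that it can agree on the whole of this interval.

We record two elementary bounds. Let $\Lambda(s)=\ln|m(s)|$ and $P(s)=|\Gamma(1+is)m(s)|$, so that $\Delta_q(M)=P(\sigma)/a$. With $h_s(x)=s/(x^2+s^2)$, the product formula gives, for $s>0$,
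\[
\Lambda'(s)=\sum_{k\ge1}h_s(\gamma+k),\qquad-(\ln P)'(s)=\sum_{k\ge1}[h_s(k)-h_s(\gamma+k)].
\]
The function $h_s$ decreases on $x\ge0$. Thus the second sum increases with $\gamma$, and it telescopes when $\gamma$ is an integer. Comparing sums with integrals, we obtain
\begin{gather}
\arctan(s/a)\le\Lambda'(s)\le\arctan(s/\gamma),\label{Lam}\\
0\le\sum_{k=1}^{\lfloor\gamma\rfloor}h_s(k)\le-(\ln P)'(s)\le\arctan(a/s).\label{P}
\end{gather}

\subsection{PATH INTEGRAL FORMULATION WITH REAL TEMPERATURES}

We prove (i) by treating the factors of Eq.~(\ref{m}) one at a time. Suppose first that $\sigma>0$, and set
\[
u_k(s)=1+\frac{is}{\gamma+k},\qquad y_k=\frac{\sigma}{\gamma+k},\qquad\alpha_k=\arctan y_k,\qquad M_k=\sqrt{1+y_k^2}.
\]
Let $b_k=u_k$ on $[-\sigma,\sigma]$, and continue it by the rule $b_k(s+2\sigma)=e^{2i\alpha_k}b_k(s)$. This function is continuous, because $u_k(\sigma)=e^{2i\alpha_k}u_k(-\sigma)$. Geometrically, $u_k$ is a straight line and $b_k$ is the billiard trajectory that follows it inside the disc of radius $M_k$. In particular, $|b_k|\le M_k$.

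Computing the Fourier coefficients of the periodic function $b_k(s)e^{-i\alpha_ks/\sigma}$ gives
\begin{equation}\label{boas}
b_k(s)=\sum_{j\in\mathbb Z}(-1)^j\,\frac{\tan\alpha_k\,\sin\alpha_k}{(\alpha_k+\pi j)^2}\;e^{is(\alpha_k+\pi j)/\sigma}.
\end{equation}
This is the expansion behind the classical interpolation formula of Boas for functions of exponential type \cite{boas}. Its coefficients alternate in sign, and that property is preserved when such series are multiplied. Hence
\begin{equation}
b^{(n)}(s):=n^{-is}\prod_{k=1}^nb_k(s)=\sum_jc_j^{(n)}e^{-is(\vartheta_n+\pi j)/\sigma},\qquad(-1)^jc_j^{(n)}\ge0,
\end{equation}
where $\vartheta_n=\sigma\ln n-\sum_{k\le n}\alpha_k$. Setting $s=\sigma$, we find $\sum_j|c_j^{(n)}|=\prod_{k\le n}M_k\le M$.

By Eq.~(\ref{m}), $\vartheta_n\to\vartheta$ and $b^{(n)}\to m$ uniformly on $[-\sigma,\sigma]$. Since $b^{(n)}(s+2\sigma)=e^{-2i\vartheta_n}b^{(n)}(s)$, the sequence converges locally uniformly on $\mathbb R$ to a continuous function $b$. Moreover, $c_j^{(n)}\to c_j$. It follows that $(-1)^jc_j\ge0$ and, by Fatou's lemma, that $\sum_j|c_j|\le M$. The Fourier series of $b(s)e^{i\vartheta s/\sigma}$ therefore converges absolutely, and
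\begin{equation}\label{b}
b(s)=\sum_jc_jt_j^{-is}=\tilde\mu_M(s),\qquad\mu_M:=\sum_jc_j\delta_{t_j}.
\end{equation}
The values $s=0$ and $s=\sigma$ give the remaining identities in Eq.~(\ref{signs}). For $\sigma=0$ we take $b_k(s)=e^{is/(\gamma+k)}$. Then $b(s)=e^{-is\psi(a)}$, and Eq.~(\ref{b}) holds again.

Next we estimate $m-b$ for $s\ge\sigma$. Write $y=s/(\gamma+k)$, so that $du_k/dy=i$. After $l\ge1$ reflections, $db_k/dy=ie^{2il\alpha_k}$ and $y\ge(2l-1)y_k$. Hence $2l\alpha_k\le2ly_k\le2y$, and
\[
\Big|\frac{du_k}{dy}-\frac{db_k}{dy}\Big|\le2\min(1,y)\le\frac{2\sqrt2\,y}{\sqrt{1+y^2}}=2\sqrt2\,\frac{d|u_k|}{dy}.
\]
For $\sigma=0$ the left-hand side is $|1-e^{iy}|$, and the same bound holds. Integration from $y_k$ gives $|u_k-b_k|\le2\sqrt2\,(|u_k|-M_k)$. Replacing one factor at a time in the product, we get
\begin{align*}
\Big|\prod_{k\le n}u_k-\prod_{k\le n}b_k\Big|&\le2\sqrt2\sum_{k\le n}\Big(\prod_{l<k}|u_l|\Big)(|u_k|-M_k)\prod_{k<l\le n}M_l\\
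&=2\sqrt2\,\Big(\prod_{k\le n}|u_k|-\prod_{k\le n}M_k\Big).
\end{align*}
In the limit $n\to\infty$, this becomes $|m(s)-b(s)|\le2\sqrt2\,(|m(s)|-M)$.

Both $m$ and $b$ are conjugated under $s\to-s$, and they coincide on $[-\sigma,\sigma]$. Equation (\ref{mellin}) with $\mu=\mu_M$ thus yields
\begin{gather}
R(u)=\frac1\pi\operatorname{Re}\int_\sigma^\infty\Gamma(is)\,[m(s)-b(s)]\,e^{-isu}\,ds,\label{Rint}\\
\|R\|_\infty\le\frac{2\sqrt2}{\pi}\int_\sigma^\infty|\Gamma(is)|\,\big(|m(s)|-M\big)\,ds .\label{D}
\end{gather}
In Appendix A we deduce that $\|R\|_\infty\le CP(\sigma)/a$ for all $\gamma>0$, and that $\|R\|_\infty\le12P(\sigma)/\gamma$ for $\gamma\ge1$. The spectral theorem then gives Eq.~(\ref{upper}). Since $P(\sigma)\sim\Gamma(a)\sigma^{-\gamma}$ as $\sigma\to\infty$, the error tends to zero. This proves (i) and the upper bound in (ii).

\subsection{OPTIMALITY OF THE FORMULATION}

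Let $\mu$ be any complex measure with $\|\mu\|\le M$. We test Eq.~(\ref{mellin}) just beyond $\sigma$, on the interval
\[
I=[\sigma+\ell,\sigma+2\ell],\qquad\ell=1+\sigma/a .
\]
Fix a smooth function $\eta\ge0$ supported in $(0,1)$, with integral one. Let $\Theta(s)$ be a continuous argument of $\Gamma(is)m(s)$, and put
\[
\phi(s)=\eta\Big(\frac{s-\sigma-\ell}{\ell}\Big)e^{-i\Theta(s)} .
\]
Since $\int\hat R\phi\,ds=\int R\hat\phi\,du$ and $|\tilde\mu|\le M$, we have
\begin{equation}\label{test}
\|R\|_\infty\|\hat\phi\|_1\ \ge\ \operatorname{Re}\int\hat R\,\phi\,ds\ \ge\ \ell\,\min_{s\in I}\frac{P(s)}{s}\Big(1-\frac{M}{|m(s)|}\Big).
\end{equation}

We first show that $\|\hat\phi\|_1\le C$. For $x\ge0$ and $s\ge1$, the series for the polygamma functions give
\[
|\psi'(x+is)|\le\sum_{k\ge0}\frac1{k^2+s^2}\le3,\qquad|\psi''(x+is)|\le\sum_{k\ge0}\frac2{(k^2+s^2)^{3/2}}\le\frac4{s^2}.
\]
Consequently, $|\Theta''(s)|\le|\psi'(is)-\psi'(a+is)|\le\min(6,4a/s^2)$. On $I$ we have $s\ge1$ and $\ell\le2\max(1,s/a)$, so that $\ell^2|\Theta''|\le24$. Now rescale $I$ to $[0,1]$ and remove the linear part of the phase. These operations preserve $\|\hat\phi\|_1$. The resulting function and its first two derivatives are bounded by absolute constants. Its transform is therefore at most $C/(1+u^2)$, as required.

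It remains to bound the right-hand side of Eq.~(\ref{test}). For $s\in I$, Eq.~(\ref{P}) gives
\[
\ln\frac{P(\sigma)}{P(s)}\le2\Big(1+\frac\sigma a\Big)\min\Big(\frac\pi2,\frac a\sigma\Big)\le\pi+2 .
\]
Integrating Eq.~(\ref{Lam}) over $[\sigma+\ell/2,\sigma+\ell]$, and using $\arctan x\ge\frac\pi4\min(1,x)$, we find
\[
\Lambda(s)-\Lambda(\sigma)\ge\frac\pi{16}\min\Big(1,\frac{\sigma+1}a\Big),
\qquad\text{so}\qquad
1-\frac M{|m(s)|}\ge c\min\Big(1,\frac{\sigma+1}a\Big).
\]
Also, $s\le3(\sigma+1)$ on $I$. Combining these estimates,
\begin{equation}
\|R\|_\infty\ge c\,P(\sigma)\,\frac{a+\sigma}{a\,\max(\sigma+1,a)}\ge c\,\frac{P(\sigma)}a .
\end{equation}
Together with Eq.~(\ref{red}), this completes the proof of (ii). Statement (iii) is proved in Appendix B.

We now describe what these results say in the two limiting regimes. At fixed $q<1$, no Feynman--Kac integral of finite cost is exact. The least cost that achieves an error $\epsilon$ satisfies
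\begin{equation}\label{cost}
\ln M\sim\frac\pi2\Big(\frac{B_\gamma}{\epsilon}\Big)^{1-q}\qquad(\epsilon\to0).
\end{equation}
For $q=0$, the identity $x_+=(x+|x|)/2$ shows that $2B_1$ is Bernstein's constant for $|x|$, whose value is $0.280169\ldots$ \cite{VC,lubinsky}. Thus $\varepsilon_0(M)\sim0.2200\ldots/\ln M$.

The situation is quite different as $q\to1$. At $M=1$ we have $\sigma=0$, so the best probability measure has an error of order $1-q$. For fixed $M>1$, Eq.~(\ref{Lam}) gives $\sigma=O(\sqrt\gamma)$, and the product formula gives
\[
\ln M=\frac{\sigma^2}{2\gamma}+O\Big(\frac{\sigma^2}{\gamma^2}+\frac{\sigma^4}{\gamma^3}\Big).
\]
Hence $\sigma^2=2\gamma\ln M+O(1)$, and Eq.~(\ref{law}) becomes
\begin{equation}\label{near1}
\varepsilon_q(M)\asymp(1-q)^{3/4}\exp\Bigg[-\pi\sqrt{\frac{\ln M}{2(1-q)}}\,\Bigg]\qquad(q\to1^-).
\end{equation}
Here $\asymp$ means that the ratio stays between two positive constants depending only on $M$. Any fixed amount of negative weight thus turns a power law into a stretched exponential. For example, Eq.~(\ref{Lam}) implies $\sigma\ge\sqrt{2\gamma\ln M}$. Inserting $q=0.99$ and $M=2$ in (i), we find that the error of Eq.~(\ref{PI}) is below $2\times10^{-8}$ for every potential, with average sign $1/2$.

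As an illustration, consider the free particle, whose density matrix was expressed in Ref.~\cite{LMM} through a Bessel function. Equation (\ref{PI}) approximates it by an alternating sum of Gaussian kernels. The spectrum is $[0,\infty)$, so the error is exactly $\|R\|_\infty$. Within mixtures of temperatures, the lower bound therefore applies to this single system. If $\gamma$ is an integer, the trade-off is elementary:
\begin{equation}
\Delta_q(M)=\frac1{\gamma+1}\prod_{k=1}^\gamma\Big(1+\frac{\sigma^2}{k^2}\Big)^{-1/2},\qquad
M^2=\frac{\sinh\pi\sigma}{\pi\sigma}\prod_{k=1}^\gamma\Big(1+\frac{\sigma^2}{k^2}\Big)^{-1}.
\end{equation}

\subsection{EXTENSION TO PARTITION FUNCTIONS AND FIELD THEORY}

The sum (\ref{PI}) contains arbitrarily high temperatures, so its trace need not exist. This can be remedied at the price of a constant factor. For integers $k\ge1$, the beta integral gives
\[
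(1-\lambda)_+^{\gamma+k}=\int_0^1f(\lambda/r)\,\nu_k(dr),\qquad\nu_k(dr)=\frac{r^\gamma(1-r)^{k-1}}{B(\gamma+1,k)}\,dr,
\]
where $\nu_k$ is a probability measure. Let $\nu_0=\delta_1$ and fix $\kappa>0$. Expanding $e^{-\kappa(1-\lambda)}$ in powers of $1-\lambda$, we obtain
\begin{equation}
f(\lambda)=e^{-\kappa\lambda}\int f(\lambda/r)\,\nu(dr),\qquad\nu=e^\kappa\sum_{k\ge0}\frac{(-\kappa)^k}{k!}\,\nu_k,\qquad\|\nu\|\le e^{2\kappa}.
\end{equation}
We replace $f$ under the integral by $g_{\mu_M}$. The result is the Wiener path integral
\begin{equation}\label{Gk}
\hat G^{(M,\kappa)}=\sum_jc_j\int\nu(dr)\,\exp\big[-(\kappa+t_j/r)\,\hat H/E_c\big].
\end{equation}
Its cost is at most $e^{2\kappa}M$, and all its inverse temperatures exceed $\beta_*=\kappa/E_c$. By the bound on $\|R\|_\infty$,
\[
\hat\rho_q-\hat G^{(M,\kappa)}=e^{-\beta_*\hat H/2}\,\hat X\,e^{-\beta_*\hat H/2},\qquad\|\hat X\|\le Ce^{2\kappa}\Delta_q(M).
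\]
For $V\ge0$, the heat kernel is dominated by the free one. Hence $e^{-\beta_*\hat H/2}$ maps $L^1$ to $L^2$, and $L^2$ to $L^\infty$, with norm at most $(2\pi\beta_*)^{-d/4}$. Writing $Z_1(\beta)=\operatorname{Tr}e^{-\beta\hat H}$, we conclude that
\begin{gather}
|\rho_q(x,x')-G^{(M,\kappa)}(x,x')|\le Ce^{2\kappa}\Delta_q(M)\,(2\pi\beta_*)^{-d/2}\quad\text{a.e.},\\
\operatorname{Tr}\big|\hat\rho_q-\hat G^{(M,\kappa)}\big|\le Ce^{2\kappa}\Delta_q(M)\,Z_1(\beta_*).\label{trace}
\end{gather}
The kernels therefore converge uniformly. Whenever $Z_1(\beta_*)<\infty$, the generalized partition function is
\begin{equation}\label{Z}
Z_q=\lim_{M\to\infty}\sum_jc_j\int\nu(dr)\,Z_1\big((\kappa+t_j/r)/E_c\big),
\end{equation}
and each expression under the limit converges absolutely.

A scalar field on a finite lattice, with a nonnegative interaction such as $\phi^4$, is a special case in which $d$ is the number of sites. More generally, Eqs.~(\ref{upper}), (\ref{trace}) and (\ref{Z}) use only the spectral theorem, with $\hat G^{(M)}=\sum_jc_je^{-\beta_j\hat H}$. They hold for any self-adjoint $\hat H\ge0$. For instance, for the normal-ordered massive free field in a periodic box, one inserts $Z_1(\beta)=\prod_{\bf p}(1-e^{-\beta\omega_{\bf p}})^{-1}$ in Eq.~(\ref{Z}). Hamiltonians with $\hat H\ge-E_0$, where $E_0>0$, such as those of atoms, are reached through the identity
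\[
f(\hat H/E_c)=(1+E_0/E_c)^\gamma\,f\big((\hat H+E_0)/(E_c+E_0)\big).
\]

\section{PATH INTEGRAL WITH NORMALIZED CONSTRAINTS}

Let $0<q<1$ and suppose that $Z_1(\beta)<\infty$ for all $\beta>0$. With normalized constraints \cite{TMP}, the equilibrium state is
\[
\hat p\propto[1-(1-q)\tilde\beta(\hat H-U)]_+^\gamma,\qquad U=\frac{\operatorname{Tr}\hat p^{\,q}\hat H}{\operatorname{Tr}\hat p^{\,q}},\qquad\tilde\beta=\frac{\beta}{\operatorname{Tr}\hat p^{\,q}} .
\]
The cut-off is now $E_c=U+\gamma/\tilde\beta$. As in Ref.~\cite{TMP}, we remove the self-reference by using this quantity as the parameter, with $E_c$ above the ground-state energy. Put $\hat A_\gamma=(1-\hat H/E_c)_+^\gamma$ and $w_\gamma=\operatorname{Tr}\hat A_\gamma$. Since $q\gamma=\gamma-1$ and $\hat H\hat A_{\gamma-1}=E_c(\hat A_{\gamma-1}-\hat A_\gamma)$, we have
\begin{equation}\label{norm}
\hat p=\frac{\hat A_\gamma}{w_\gamma},\qquad
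\frac{\hat p^{\,q}}{\operatorname{Tr}\hat p^{\,q}}=\frac{\hat A_{\gamma-1}}{w_{\gamma-1}},\qquad
U=E_c\Big(1-\frac{w_\gamma}{w_{\gamma-1}}\Big),\qquad
\beta=\frac{\gamma\,w_{\gamma-1}^2}{E_c\,w_\gamma^{1+q}} .
\end{equation}

The operator $\hat A_{\gamma-1}$ is an unnormalized Tsallis matrix of index $q'=2-1/q<1$. Section II therefore applies to both operators, and each quantity in Eq.~(\ref{norm}) is obtained from convergent Wiener integrals. By (iii), the least error for $\hat A_{\gamma-1}$ is
\begin{equation}
\varepsilon_{q'}(M)\sim B_{\gamma-1}\Big(\frac{\pi}{2\ln M}\Big)^{q/(1-q)} .
\end{equation}
The operator that defines the normalized averages thus converges more slowly than the state itself, by exactly one power of $\ln M$.

To control these averages, let $\hat G$ be the path integral (\ref{Gk}) of index $q'$. Put $\delta=Ce^{2\kappa}\Delta_{q'}(M)Z_1(\beta_*)/w_{\gamma-1}$, and take $M$ so large that $\delta<1$. Equation (\ref{trace}) gives $\operatorname{Tr}|\hat G-\hat A_{\gamma-1}|\le\delta\,w_{\gamma-1}$. For a bounded observable $\hat O$ with normalized average $\bar O=\operatorname{Tr}\hat A_{\gamma-1}\hat O/w_{\gamma-1}$, it follows that
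\begin{equation}
\Big|\frac{\operatorname{Tr}\hat G\hat O}{\operatorname{Tr}\hat G}-\bar O\Big|
=\frac{|\operatorname{Tr}(\hat G-\hat A_{\gamma-1})(\hat O-\bar O)|}{|\operatorname{Tr}\hat G|}\le\frac{2\delta}{1-\delta}\,\|\hat O\| .
\end{equation}

\section{CONCLUSIONS}

For $q<1$, the contour formula of Ref.~\cite{LMM} can be replaced by the Wiener integrals (\ref{PI}), which involve only real positive temperatures and converge for general interactions. Their sign problem cannot be avoided. At every $q<1$ and every cost, they are optimal up to an absolute factor among all Feynman--Kac integrals. The single formula (\ref{law}) contains both the severe growth (\ref{cost}) at fixed $q$ and the very accurate regime (\ref{near1}) near $q=1$. The latter is the one relevant to large finite heat baths.

The lower bounds concern path measures that do not depend on the potential. They do not exclude better formulas adapted to one Hamiltonian with discrete spectrum. We have not optimized the constants in Eq.~(\ref{law}), and the trace estimate (\ref{trace}) contains a factor that grows with the volume.

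\appendix
\section{}

We estimate the remainder (\ref{Rint}). The function $A(s)=|\Gamma(1+is)|=(\pi s/\sinh\pi s)^{1/2}$ is log-concave, because $(\ln(\sinh y/y))''=y^{-2}-\sinh^{-2}y>0$. As $A(0)=1$, it satisfies $A(r+x)\le A(r)A(x)$ for $r,x\ge0$. The inequality $\sinh y\ge y\cosh(y/2)$ gives $A(x)\le\sqrt2\,e^{-\pi x/4}$. Therefore
\begin{equation}\label{tail}
\int_r^\infty|\Gamma(is)|\,ds\le\frac{4\sqrt2}{\pi}\,\frac{A(r)}{r}\qquad(r>0).
\end{equation}

Suppose that $\gamma\ge1$. Insert $|m(s)|-M=\int_\sigma^s|m(r)|\Lambda'(r)\,dr$ in Eq.~(\ref{D}), exchange the integrals, and use Eq.~(\ref{tail}). This gives
\begin{equation}\label{A2}
\|R\|_\infty\le\frac{16}{\pi^2}\int_\sigma^\infty P(r)\,\frac{\Lambda'(r)}{r}\,dr .
\end{equation}
By Eq.~(\ref{Lam}), $\Lambda'(r)/r\le\min(1/\gamma,\pi/(2r))$. Since $P$ decreases, the interval $[\sigma,\sigma+1]$ contributes at most $P(\sigma)/\gamma$ to the integral.

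For $r\ge1$, the sum in Eq.~(\ref{P}) has at least $\frac12\min(\gamma,r)$ terms with $k\le r$, and each of them is at least $1/(2r)$. Thus $-P'(r)/P(r)\ge\frac14\min(1,\gamma/r)$, and so $P(r)\Lambda'(r)/r\le-2\pi P'(r)/\gamma$. The rest of the integral is at most $2\pi P(\sigma)/\gamma$. Altogether,
\[
\|R\|_\infty\le\frac{16(1+2\pi)}{\pi^2}\,\frac{P(\sigma)}{\gamma}\le12\,\frac{P(\sigma)}\gamma\le24\,\frac{P(\sigma)}a .
\]

Now let $0<\gamma<1$. As $1<a<2$, it suffices to show that $\|R\|_\infty\le CP(\sigma)$. If $\sigma\le1$, then $M\le1/A(1)<2$ and $P(\sigma)\ge A(1)>1/2$, so the trivial bound $\|R\|_\infty\le1+M$ is enough. If $\sigma\ge1$, we use Stirling's formula in the form
\begin{equation}\label{stir}
\Gamma(is)m(s)=\Gamma(a)\,(is)^{-a}\,[1+O(1/|s|)]\qquad(|s|\ge1).
\end{equation}
It holds uniformly for $\gamma$ in bounded sets, with the principal branch of the power. In particular, $P(\sigma)\ge c\,\sigma^{-\gamma}$.

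In Eq.~(\ref{Rint}), the term containing $b$ is at most $CP(\sigma)$, by $|b|\le M$ and Eq.~(\ref{tail}). The correction in Eq.~(\ref{stir}) contributes at most $C\sigma^{-\gamma-1}$. The leading term is $-\Gamma(a)/\pi$ times
\[
\cos\frac{\pi\gamma}2\int_\sigma^\infty s^{-\gamma}\,\frac{\sin su}{s}\,ds+\sin\frac{\pi\gamma}2\int_\sigma^\infty s^{-\gamma-1}\cos su\,ds .
\]
The first integral is at most $C\sigma^{-\gamma}$ in modulus, by the second mean value theorem and the boundedness of the sine integral. The second term is at most $\sin(\pi\gamma/2)\,\sigma^{-\gamma}/\gamma\le(\pi/2)\sigma^{-\gamma}$ in modulus. Hence $\|R\|_\infty\le CP(\sigma)$.

\section{}

We prove (iii), with $\gamma>0$ fixed. The method is a rescaling at the singular point, as in Bernstein's limit theorem for polynomial approximation \cite{lubinsky}. The transform of $(-x)_+^\gamma$ on $s\ne0$ is $J(s)=\Gamma(a)(is)^{-a}$. By the Paley--Wiener--Schwartz theorem, the entire functions of type at most one with polynomial growth on $\mathbb R$ are exactly the tempered distributions whose transform is supported in $[-1,1]$. After the reflection $x\to-x$, the definition of $B_\gamma$ becomes
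\begin{equation}\label{B}
B_\gamma=\inf\{\|r\|_\infty:\ r\in L^\infty(\mathbb R),\ \hat r=J\text{ on }|s|>1\}.
\end{equation}
This number is finite because $J$ is integrable on $|s|>1$. It is positive, as one sees by pairing with a fixed test function $\phi$ supported there, with $\int J\phi\ne0$. Stirling's formula also gives
\begin{equation}\label{logM}
\ln|m(\sigma)|\sim\pi\sigma/2\qquad(\sigma\to\infty).
\end{equation}

For the lower bound, take $M_n\to\infty$, the corresponding $\sigma_n$, and measures with $\|\mu_n\|\le M_n$. Suppose that their remainders satisfy $\sigma_n^\gamma\|R_n\|_\infty\to L<\infty$. A subsequence of $r_n(x)=\sigma_n^\gamma R_n(x/\sigma_n)$ converges weak-$*$ in $L^\infty$ to some $r$ with $\|r\|_\infty\le L$. By Eq.~(\ref{mellin}),
\[
\hat r_n(s)=\sigma_n^a\,\Gamma(i\sigma_ns)\,m(\sigma_ns)\Big[1-\frac{\tilde\mu_n(\sigma_ns)}{m(\sigma_ns)}\Big].
\]
For $|s|>1$, Eq.~(\ref{Lam}) bounds the fraction by $\exp[-(|s|-1)\sigma_n\arctan(\sigma_n/a)]$. By Eq.~(\ref{stir}), $\hat r_n\to J$ locally uniformly on $|s|>1$. Thus $r$ is admissible in Eq.~(\ref{B}), and $L\ge B_\gamma$. With Eqs.~(\ref{red}) and (\ref{logM}), this shows that the lower limit in Eq.~(\ref{sharp}) is at least $B_\gamma$.

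For the upper bound, fix $\delta>0$. We first construct a smooth function $\chi$, supported in $[-1-\delta,1+\delta]$ and equal to one near zero, such that the function $r_\chi$ with transform $(1-\chi)J$ satisfies
\begin{equation}\label{chi}
\|r_\chi\|_\infty\le B_\gamma+3\delta .
\end{equation}
Choose $r$ in Eq.~(\ref{B}) with $\|r\|_\infty\le B_\gamma+\delta$. Choose also a smooth $\chi_0$ supported in $(-1,1)$ and equal to one near zero. The function $r_0=r_{\chi_0}$ is continuous and vanishes at infinity, and the transform of $r-r_0$ is supported in $[-1,1]$.

Let $v$ be a Schwartz function with $0\le v\le1$, $v(0)=1$, and $\hat v$ supported in $(-1,1)$. Put $e_1(x)=v(\theta x)[r(x)-r_0(x)]$. Since
\[
r_0+e_1=v(\theta x)\,r+[1-v(\theta x)]\,r_0,
\]
we have $\|r_0+e_1\|_\infty\le B_\gamma+2\delta$ for small $\theta\in(0,\delta)$. The transform $\hat e_1$ is smooth and supported in $[-1-\delta,1+\delta]$. Define $\hat e_2(s)=\hat e_1(s)[1-\chi_0(s/\theta')]$. For small $\theta'>0$, we have $\|\hat e_1-\hat e_2\|_1\le\delta$, and hence $\|e_1-e_2\|_\infty\le\delta$. As $\hat e_2$ vanishes near zero, $\chi=\chi_0-\hat e_2/J$ has the required properties, with $r_\chi=r_0+e_2$.

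For each $\xi>0$, the function $\chi(s/\xi)$ is the transform $\tilde\mu_0(s)$ of a measure $\mu_0$ on $(0,\infty)$. The total variation $K$ of $\mu_0$ is finite and does not depend on $\xi$. Given a large $M$, choose $\xi$ so that $K|m((1+\delta)\xi)|=M$. Let $\mu$ be the multiplicative convolution of $\mu_0$ with the measure $\mu_{M/K}$ of Eq.~(\ref{b}), whose transform equals $m$ on $|s|\le(1+\delta)\xi$. Then $\|\mu\|\le M$ and $\tilde\mu(s)=m(s)\chi(s/\xi)$.

By Eq.~(\ref{mellin}), the function $\xi^\gamma R(x/\xi)$ has the transform
\[
\xi^a\,\Gamma(i\xi s)\,m(\xi s)\,[1-\chi(s)] .
\]
By Eq.~(\ref{stir}), this converges in $L^1$ to $(1-\chi)J$ as $M\to\infty$. Hence $\xi^\gamma\|R\|_\infty\to\|r_\chi\|_\infty$. Since $(1+\delta)\xi\sim(2/\pi)\ln M$, Eqs.~(\ref{red}) and (\ref{chi}) give
\[
\limsup_{M\to\infty}\Big(\frac{2\ln M}\pi\Big)^\gamma\varepsilon_q(M)\le(1+\delta)^\gamma(B_\gamma+3\delta).
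\]
Letting $\delta\to0$ completes the proof.

\end{document}
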